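\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bk}{\mathbf k}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantization on overlapping Landau bands]{Berezin-Toeplitz quantization associated with overlapping Landau bands of the Bochner Laplacian}
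\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kordyukov and Charles quantized a compact symplectic manifold by the eigenspaces of the Bochner Laplacian attached to a higher Landau level, assuming that spectral gaps separate this level from the others. We remove the gap assumption for almost every metric in any conformal class: it is enough that the level be isolated at each point. On a surface, this covers all Landau levels of almost every metric. We obtain the correspondence principle with the optimal remainder $\cO(p^{-2})$, and determine the groups of levels for which it holds and those for which the Toeplitz operators define a star-product. We also show that ``almost every'' cannot be replaced by ``every''. Once the bands overlap, the result fails for a residual set of metrics.
\end{abstract}


\maketitle

\section{Introduction}
The purpose of this paper is to construct Berezin-Toeplitz quantizations from eigenspaces of the Bochner Laplacian when its spectrum does not split into clusters. Let $(X,\mathbf B)$ be a closed connected symplectic manifold of dimension $2n$, and let $L$ be a Hermitian line bundle with a Hermitian connection of curvature $-i\mathbf B$. Fix an auxiliary Hermitian vector bundle $E$ with a Hermitian connection. A Riemannian metric $g$ on $X$ determines the normalized Bochner Laplacians
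\[
H_p=\frac1p\big(\nabla^{L^p\otimes E}\big)^*\nabla^{L^p\otimes E},\qquad p\in\NN .
\]
Write $\mathbf B_x(u,v)=g(B_xu,v)$, and let $\pm ia_j(x)$, with $0<a_1(x)\le\dots\le a_n(x)$, be the eigenvalues of $B_x$. Freezing the coefficients of $H_p$ at $x$ gives a model operator $\square_x$ on $T_xX$. Its spectrum $\Sigma_x$ consists of the Landau levels
\[
\Lambda_{\bk}(x)=\sum_{j=1}^n(2k_j+1)a_j(x),\qquad \bk\in\ZZ_+^n ,
\]
which are continuous functions of $x$. Put $\Sigma=\bigcup_x\Sigma_x$.

Kordyukov \cite{Kor} assumes that the $a_j$ are constant. His quantum space is the spectral subspace of $H_p$ for an interval $(\alpha,\beta)$ around one point of the discrete set $\Sigma$. The results of Charles \cite{Ch1,Ch2} allow variable $a_j$, provided that the numbers $\alpha,\beta$ lie outside $\Sigma$. This remains a strong restriction. On a surface, $\Lambda_k=(2k+1)a$, and $\Sigma$ has only finitely many gaps unless $a$ is constant. It has none if $\max a\ge 3\min a$. We replace the numbers $\alpha,\beta$ by functions.

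\begin{defn}\label{d:band}
A \emph{cut} is a smooth function $\mu>0$ such that $\mu(x)\notin\Sigma_x$ for all $x\in X$. A \emph{band} is a pair of cuts $\alpha<\beta$ for which the set
\[
\cK=\{\bk\in\ZZ^n_+:\alpha(x)<\Lambda_{\bk}(x)<\beta(x)\},
\]
which does not depend on $x$, is nonempty. The \emph{quantum space} $\cH_p$ of the band is the span of the eigensections $u$, $H_pu=\lambda u$, which have more than half of their $L^2$-mass in $\{x:\alpha(x)<\lambda<\beta(x)\}$. We denote by $P_p$ the orthogonal projection onto $\cH_p$.

The band is \emph{resolved} if the kernel of $P_p$ has a full off-diagonal expansion with leading coefficient $\cP_x=1_{(\alpha(x),\beta(x))}(\square_x)$. In the notation of Section~\ref{s:algebra}, this means that $\{P_p\}\in\cL^+$ and $\sigma_0(P)=\cP$.
\end{defn}

Thus $\cH_p$ is a finite-dimensional invariant subspace of the Bochner Laplacian. For constant $\alpha,\beta$, it is the space used in \cite{Kor,Ch2}. In general, its eigenvalues are interlaced with those of other bands.

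Every Landau level which meets no other level at any point forms a band, whatever its multiplicity. This applies to the lowest level of any metric, to all levels of a metric conformal to one with constant $a_j$, and in particular to all levels of any metric on a surface.

We parametrize a conformal class by writing its elements as $e^{-\phi}g$ with $\phi\in C^\infty(X,\RR)$. A property holds for \emph{almost every} metric in the class if it holds outside a Borel set which has probability zero for every random series $\phi=\phi_0+\sum_j\xi_j\psi_j$ of the following kind. The functions $\phi_0,\psi_j$ are smooth, the $\psi_j$ span a dense subspace of $C(X,\RR)$, the $\xi_j$ are independent with absolutely continuous laws, and the series converges almost surely in $C^\infty$. Gaussian series of Laplace eigenfunctions with rapidly decreasing positive variances are examples.

\begin{thm}\label{t:ae}
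\textup{(a)} In every conformal class, almost every metric has all its bands resolved.

\textup{(b)} Let $(\alpha,\beta)$ be a band of $g$ with constant $\alpha,\beta$, and let $\psi\in C^\infty(X,\RR)$. The band $(e^{t\psi}\alpha,e^{t\psi}\beta)$ of the metric $e^{-t\psi}g$ is resolved for $t=0$ and for all $t\in\RR$ outside a set of Hausdorff dimension zero.
\end{thm}

For $f\in C^\infty(X,\End(E))$, put $T_{f,p}=P_pfP_p$. For scalar functions, let $\{f,h\}=dh(u_f)$, where $\mathbf B(u_f,\cdot)=df$. We call the multi-indices $\bk$ and $\bk+\mathbf e_j$ \emph{adjacent}, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis of $\ZZ^n$.

\begin{thm}\label{t:quant}
For a resolved band, the following hold in operator norm.

\textup{(a)} For $f,h\in C^\infty(X,\End(E))$, we have $\|T_{f,p}\|\to\sup_X|f|$ and
\[
T_{f,p}T_{h,p}=T_{fh,p}+\cO(p^{-1}).
\]

\textup{(b)} If $\cK$ contains no adjacent pair, then, for $f,h\in C^\infty(X)$,
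\begin{equation}\label{e:comm}
[T_{f,p},T_{h,p}]=ip^{-1}T_{\{f,h\},p}+\cO(p^{-2}).
\end{equation}
Otherwise \eqref{e:comm} fails for some $f,h$, even with the remainder $o(p^{-1})$.

\textup{(c)} If $\cK$ has one element, there are bidifferential operators $C_r$ such that, for $f,h\in C^\infty(X,\End(E))$,
\begin{equation}\label{e:star}
T_{f,p}T_{h,p}=\sum_{r=0}^\infty p^{-r}T_{C_r(f,h),p}+\cO(p^{-\infty}).
\end{equation}
Here $C_0(f,h)=fh$, and $C_1(f,h)-C_1(h,f)=i\{f,h\}$ for scalar $f,h$. If $\cK$ has several elements, no such expansion holds, even modulo $o(p^{-1})$.
\end{thm}

Since $\Lambda_{\bk+\mathbf e_j}=\Lambda_{\bk}+2a_j$, a band formed by one Landau level has no adjacent pair. Hence these two theorems contain Theorems 1.1 and 1.3 of \cite{Kor}. They also show that, for almost every metric on a surface, each Landau level gives a Berezin-Toeplitz quantization with a star-product, although $\Sigma$ may be a half-line. In any dimension, the same is true of the lowest level.

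The remainder in \eqref{e:comm} is an improvement even for constant $a_j$. The argument of \cite{Kor} gives $\cO(p^{-3/2})$, and \cite[Theorem 1.3, Remark 1.5]{Ch1} gives $\cO(p^{-2})$ when all $|\bk|$, $\bk\in\cK$, have the same parity. The order $p^{-2}$ is optimal: for the lowest level of the round sphere and the coordinate functions, the commutator equals $i(p+2)^{-1}T_{\{f,h\},p}$.

One would like Theorem~\ref{t:ae} to hold for every metric, possibly with another choice of eigensections. This is false. Say that a cut $\mu$ is \emph{overlapping} if there are levels $\Lambda_{\bk}<\mu<\Lambda_{\bk'}$ with $\max_X\Lambda_{\bk}>\min_X\Lambda_{\bk'}$. A band is overlapping if one of its two cuts is.

\begin{thm}\label{t:residual}
Let $E$ have rank one. Every conformal class contains a set of metrics, residual in the $C^\infty$ topology, with the following properties. Here $P'_p$ denotes any sequence of orthogonal projections commuting with $H_p$.

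\textup{(a)} For every overlapping band and every $\{A_p\}\in\cL$ with $\sigma_0(A)=\cP$,
\[
\limsup_{p\to\infty}\|P'_p-A_p\|\ge 1/\sqrt2 .
\]
In particular, no overlapping band is resolved.

\textup{(b)} Let $n=1$ and $(2k+1)\max a>(2k+3)\min a$. Suppose that $P'_p$ obeys the Weyl law of the $k$th level, that is,
\begin{equation}\label{e:weyl}
\frac1p\Tr\big(f\chi(H_p)P'_p\big)\to\frac1{2\pi}\int_Xf\,\chi(\Lambda_k)\,\mathbf B
\end{equation}
for all $f\in C^\infty(X)$ and $\chi\in C_c(0,\infty)$. Then, for some $f,h\in C^\infty(X)$, the norm of $P'_pfP'_phP'_p-P'_pfhP'_p$ does not tend to zero.
\end{thm}

If the inequality in (b) is strictly reversed, the $k$th level lies between two gaps of $\Sigma$. So, on a surface, the gap condition is necessary for a generic metric in the sense of Baire category, and unnecessary for a generic metric in the sense of measure. We do not attempt to separate levels which cross at a point of $X$; these always belong to the same band.

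Berezin-Toeplitz quantization of compact K\"ahler manifolds goes back to Bordemann, Meinrenken and Schlichenmaier \cite{BMS}. The approach through kernel expansions is due to Ma and Marinescu \cite{MM}. For an arbitrary metric, Guillemin and Uribe \cite{GU} open a spectral gap by subtracting the potential $\Lambda_0(x)$ from $H_p$, and the resulting quantization was constructed in \cite{ILMM,Kor18}. A potential can be used in the same way for higher levels \cite{Kor20,Ch2}, but it changes the operator and its eigenspaces. For almost K\"ahler metrics, the negative part of Theorem~\ref{t:quant}(c) is in \cite[Remark 1.4]{Ch1}.

We use the symbol calculus of \cite{Ch1} and the construction of a formal spectral projection from \cite{Ch2}, which is of the same type as the adiabatic projections of Nenciu and Sj\"ostrand \cite{Nen,Sj}. It gives a subspace invariant up to $\cO(p^{-\infty})$. Our problem is to pass to an exactly invariant subspace, and, as Arnold \cite{Arn} pointed out, quasimodes need not be close to eigenfunctions. The idea of comparing the speeds of eigenvalues in a family of operators comes from Hassell \cite{Has}, Gomes \cite{Gom} and Gomes-Hassell \cite{GH}. We combine it with a localization estimate of the kind proved by Kordyukov in \cite{Kor24}. The negative result uses a version of the non-crossing rule of von Neumann and Wigner \cite{NW}, in the spirit of Teytel \cite{Tey}.

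Section~\ref{s:algebra} recalls the calculus and constructs the almost invariant projection. Theorem~\ref{t:quant} is proved in Section~\ref{s:toeplitz}. In Section~\ref{s:local}, we reduce Theorem~\ref{t:ae} to a non-resonance condition, which is verified in Section~\ref{s:ae}. The two parts of Theorem~\ref{t:residual} are proved in Sections~\ref{s:residual} and~\ref{s:surfaces}.

\section{An algebra of operators and its symbols}\label{s:algebra}
In this section, we state the results that we borrow and construct a projection which almost commutes with $H_p$. Sequences are considered for large $p$ only, and the index $p$ is often omitted.

For $u\in T_xX$, let $\nabla_u=\partial_u-\frac i2\mathbf B_x(Z,u)$ act on functions of $Z\in T_xX$. Then $[\nabla_u,\nabla_v]=-i\mathbf B_x(u,v)$. The complex span of these operators has a basis $b_j$, $b_j^+=b_j^*$ such that $\square_x=\sum_jb_jb_j^++\Lambda_0(x)$. There is a decomposition $L^2(T_xX)=\cF_x\otimes\mathcal B_x$ in which the $\nabla_u$ act on the first factor only. The space $\cF_x$ has an orthonormal basis $\varphi_{\bk}$ with
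\begin{equation}\label{e:ladder}
b_j\varphi_{\bk}=\sqrt{2a_j(x)(k_j+1)}\,\varphi_{\bk+\mathbf e_j},\qquad \square_x\varphi_{\bk}=\Lambda_{\bk}(x)\varphi_{\bk}.
\end{equation}
The spaces $\cF^N_x=\operatorname{span}\{\varphi_{\bk}:|\bk|\le N\}$ form a smooth vector bundle, on which $\square$ acts smoothly.

A \emph{symbol} is a smooth section of $\End(\cF^N\otimes E)$ for some $N$, extended by zero. Put $|Z|_x^2=g(|B_x|Z,Z)$. Viewed as operators in $L^2(T_xX,E_x)$, symbols are exactly the operators with kernels
\begin{equation}\label{e:symbol}
(2\pi)^{-n}e^{\frac i2\mathbf B_x(Z',Z)-\frac14|Z-Z'|_x^2}\,q(x,Z-Z'),
\end{equation}
where $q$ is an $\End(E_x)$-valued polynomial depending smoothly on $x$. All kernels are taken with respect to the Liouville measure. The trace of the symbol on $\cF_x\otimes E_x$ is $\tr q(x,0)$. The parity of a symbol is that of $q$. Even symbols commute with the reflection $Z\mapsto-Z$, and odd ones anticommute with it. The projection $\cP$ of a band is an even symbol.

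Let $\cL$ be the space of sequences $A=\{A_p\}$ of operators in $L^2(X,L^p\otimes E)$ whose kernels are smooth, have polynomially bounded $C^m$-norms for each $m$, are $\cO(p^{-\infty})$ away from the diagonal, and satisfy in local coordinates
\begin{equation}\label{e:exp}
A_p(x+Z,x)=\Big(\frac p{2\pi}\Big)^ne^{-\frac p4|Z|_x^2}\sum_{r<N}p^{-\frac r2}q_r(x,\sqrt pZ)+\cO(p^{n-\frac N2})
\end{equation}
for all $N$, locally uniformly. Here the $q_r$ are polynomials as above, and $L$ is trivialized by parallel transport along the segment from $x$ to $x+Z$. This is the class of \cite{Ch1,Ch2}, with the bound on the $C^m$-norms added. By interpolation, that bound allows us to differentiate \eqref{e:exp}.

Let $\cL_j=p^{-j/2}\cL$ and $\cL_\infty=\bigcap_j\cL_j$. For $A\in\cL_j$, let $\sigma_j(A)$ be the symbol \eqref{e:symbol} defined by $q_j$; it vanishes if and only if $A\in\cL_{j+1}$. Let $\cL^+$ consist of the sequences for which each $q_r$ has the parity of $r$, and put $\cL_j^+=\cL_j\cap\cL^+$.

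\begin{thm}[\cite{Ch1,Ch2,Kor20,Dem}]\label{t:known}
\textup{(i)} The spaces $\cL$ and $\cL^+$ are stable under products, adjoints, and multiplication by $H_p$ and by $f\in C^\infty(X,\End(E))$. The map $\sigma_0$ respects products and adjoints, $\sigma_0(HA)=\square\sigma_0(A)$, and $\sigma_0(fA)=f\sigma_0(A)$. If $A\in\cL_j$, then $\|A_p\|=\cO(p^{-j/2})$.

\textup{(ii)} Every symbol equals $\sigma_j(A)$ for some $A\in\cL_j$. One can take $A\in\cL^+_j$ if the symbol has the parity of $j$. Any series $\sum_jA_j$ with $A_j\in\cL_j^+$ has an asymptotic sum in $\cL^+$.

\textup{(iii)} If $0<c_1<c_2$ and $[c_1,c_2]\cap\Sigma=\emptyset$, then $H_p$ has no spectrum in $[c_1,c_2]$ for large $p$. Moreover, $1_{[0,c_1]}(H_p)=A_p+\cO(p^{-1/2})$ for any $A\in\cL$ with symbol $1_{[0,c_1]}(\square)$. In particular, $H_p\ge c>0$ for large $p$.

\textup{(iv)} For each $K$, the operator $H_p$ has $\cO(p^n)$ eigenvalues in $[0,K]$.
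\end{thm}

For (i) and (ii), see \cite[Section 2]{Ch1} and \cite[Sections 5, 6]{Ch2}; the assertion on $HA$ is obtained by applying $H_p$ to \eqref{e:exp}. Part (iii) follows from \cite[Theorems 1.1, 1.4]{Ch2} (see also \cite{Kor20}), and (iv) from \cite[Theorem 0.6]{Dem}. We record three consequences.

First, for a scalar function $f$, the kernel of $[f,A]$ is $(f(y)-f(x))A(y,x)$. Hence $A\in\cL_j$ implies $[f,A]\in\cL_{j+1}$, with symbol $[df_x,\sigma_j(A)]$, where $df_x$ acts as multiplication by a linear function. Put $D_f=-i\nabla_{u_f}$. The operator $df_x-D_f$ commutes with every $\nabla_v$ and acts on the factor $\mathcal B_x$ only. Thus
\begin{equation}\label{e:Df}
\sigma_{j+1}([f,A])=[D_f,\sigma_j(A)],\qquad [D_f,D_h]=-i\{f,h\}.
\end{equation}

Second, evaluating \eqref{e:exp} on the diagonal for $A$ and for $A^*A$, we get, uniformly in $x$,
\begin{equation}\label{e:peak}
\begin{gathered}
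(2\pi/p)^n\tr A_p(x,x)\to\tr\sigma_0(A)(x),\\
(2\pi/p)^n\|A_p(\cdot,x)\|^2_{L^2}\to\|\sigma_0(A)(x)\|_{HS}^2 .
\end{gathered}
\end{equation}
Applying the second limit to $A'$ and $AA'$, where $\sigma_0(A')(x)$ has rank one, gives
\begin{equation}\label{e:lower}
\liminf_{p\to\infty}\|A_p\|\ge\sup_x\|\sigma_0(A)(x)\|.
\end{equation}

Third, for a sequence of operators $R_p$, we have the criterion
\begin{equation}\label{e:negl}
\|R_p\|=\cO(p^{-\infty}),\quad \|H_p^mR_pH_p^m\|=\cO(1)\ \text{for all }m\quad\Longrightarrow\quad R\in\cL_\infty .
\end{equation}
Indeed, interpolation gives $\|H_p^mR_pH_p^m\|=\cO(p^{-\infty})$, and the constants in the elliptic estimates for $H_p$ grow polynomially in $p$.

The next construction is that of \cite[Section 6]{Ch2}. We give the proof to make clear that no gap in $\Sigma$ is needed.

\begin{prop}\label{p:Pi}
For any metric and any band, there is a sequence of orthogonal projections $\Pi\in\cL^+$ with $\sigma_0(\Pi)=\cP$ and $[H,\Pi]\in\cL_\infty$. For any such $\Pi$ and all sufficiently large $K$,
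\begin{equation}\label{e:high}
\|\Pi\,1_{(K,\infty)}(H)\|=\cO(p^{-\infty}).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $A=A^*\in\cL^+$ has symbol $\cP$, and that $A^2-A$ and $[H,A]$ lie in $\cL_j$. For $j=1$, this holds for any such $A$. Replacing $A$ by $3A^2-2A^3$ changes it by an element of $\cL_j$ and gives $A^2-A\in\cL_{j+1}$.

The symbol $\gamma=\sigma_j([H,A])$ is skew-adjoint and has the parity of $j$. Since $[H,A^2-A]\in\cL_{j+1}$, it is off-diagonal: $\gamma=\cP\gamma+\gamma\cP$. At each point, $\square_x$ has disjoint spectra on the range and on the kernel of $\cP_x$. So $[\square,\cdot\,]$ is an automorphism of the bundle of off-diagonal endomorphisms of $\cF^N\otimes E$, for large $N$. Let $\gamma'$ be the off-diagonal solution of $[\square,\gamma']=-\gamma$. By uniqueness, it is self-adjoint and has the parity of $j$. Adding to $A$ a self-adjoint element of $\cL_j^+$ with symbol $\gamma'$, we obtain the induction hypothesis for $j+1$.

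Asymptotic summation gives a self-adjoint $A\in\cL^+$ with $A^2-A$ and $[H,A]$ in $\cL_\infty$. Put $\Pi=1_{(1/2,\infty)}(A)$. Then $\|\Pi-A\|=\cO(p^{-\infty})$, and $\Pi=AA'A$ with $\|A'\|\le4$. By \eqref{e:negl}, $\Pi-A\in\cL_\infty$.

Finally, let $K\ge2\sup_p\|H\Pi\|$ and $Q=1_{(K,\infty)}(H)$. We have $Q\Pi=H^{-1}Q\Pi H\Pi+\cO(p^{-\infty})$. Hence $\|Q\Pi\|\le\frac12\|Q\Pi\|+\cO(p^{-\infty})$, which is \eqref{e:high}.
\end{proof}

For a cut $\mu$, we write $\Pi^\mu$ for such a projection with symbol $1_{(0,\mu)}(\square)$. If no level lies below $\mu$, we take $\Pi^\mu=0$.

\section{Products and commutators of Toeplitz operators}\label{s:toeplitz}
In this section, we prove Theorem~\ref{t:quant}. The proof applies to $T_f=\Pi f\Pi$ for any orthogonal projection $\Pi\in\cL^+$ with symbol $\cP$, and we will use it in this generality in Section~\ref{s:surfaces}.

\begin{proof}[Proof of Theorem~\ref{t:quant}\textup{(a)}]
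The assertion on the norm follows from \eqref{e:lower} and $\|T_f\|\le\sup|f|$. Since $f(x)$ commutes with $\cP_x$, we have $[f,\Pi]\in\cL_1^+$. Therefore
\[
T_fT_h-T_{fh}=\Pi[f,\Pi][h,\Pi]\Pi\in\cL_2^+ .\qedhere
\]
\end{proof}

For scalar $f,h$, the last identity and \eqref{e:Df} give
\begin{equation}\label{e:sigma2}
\sigma_2(T_fT_h-T_{fh})=-\cP D_f(1-\cP)D_h\cP .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:quant}\textup{(b)}]
Put $R=[T_f,T_h]-ip^{-1}T_{\{f,h\}}\in\cL_2^+$. By \eqref{e:sigma2} and \eqref{e:Df},
\[
\sigma_2(R)=[\cP D_f\cP,\cP D_h\cP].
\]
Suppose that $\|R\|=o(p^{-1})$ for all $f,h$. By \eqref{e:lower}, all these commutators vanish. So, at each point, $\cP b_j\cP$ commutes with its adjoint. It is also nilpotent, hence zero. By \eqref{e:ladder}, $\cK$ has no adjacent pair.

Conversely, suppose that $\cK$ has no adjacent pair. Then $\cP D_f\cP=0$ for all $f$, so $R\in\cL_3^+$. If $A=\Pi A\Pi\in\cL_j$, then $[T_f,A]=\Pi[f,A]\Pi$, and
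\[
\sigma_{j+1}([T_f,A])=[\cP D_f\cP,\sigma_j(A)]=0 .
\]
Thus $[T_f,A]\in\cL_{j+2}$. For $A=\Pi A\Pi\in\cL$, the Jacobi identity now gives
\[
[R,A]=[T_f,[T_h,A]]-[T_h,[T_f,A]]-ip^{-1}[T_{\{f,h\}},A]\in\cL_4 .
\]
So $\sigma_3(R)(x)$ commutes with every endomorphism of $\Ran\cP_x\subset\cF_x\otimes E_x$, and is a scalar multiple of $\cP_x$. But $\sigma_3(R)$ is odd and $\cP$ is even. Hence $\sigma_3(R)=0$ and $R\in\cL_4$.
\end{proof}

\begin{lem}\label{l:toeplitz}
Let $\cK$ have one element. For every $A=\Pi A\Pi\in\cL^+$, there are unique $h_r\in C^\infty(X,\End(E))$ such that $A-\sum_{r<N}p^{-r}T_{h_r}\in\cL_{2N}$ for all $N$.
\end{lem}

\begin{proof}
Every symbol $\gamma=\cP\gamma\cP$ has the form $h\cP$ with a unique section $h$ of $\End(E)$, and is therefore even. If $A\in\cL^+_{2r}$ and $\sigma_{2r}(A)=h\cP$, then $A-p^{-r}T_h\in\cL^+_{2r+1}$. The symbol $\sigma_{2r+1}$ of this difference is both odd and even, so the difference lies in $\cL^+_{2r+2}$. The lemma follows by induction.
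\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quant}\textup{(c)}]
Let $\cK$ have one element. Lemma~\ref{l:toeplitz} gives \eqref{e:star} with bilinear $C_r$, and the formulas for $C_0$ and $C_1$ follow from (a) and (b).

To see that $C_r$ is bidifferential, fix $x_0$. Let $\mathcal I_N$ consist of the $A\in\cL$ such that $q_j(x,\cdot)=\cO(d(x,x_0)^{N-j})$ for all $j<N$. Taylor expansion in \eqref{e:exp} shows that this is equivalent to the bounds
\[
|A_p(y,x)|\le C_Mp^{n-\frac N2}\big(1+\sqrt p\,d(x,x_0)\big)^N\big(1+\sqrt p\,d(x,y)\big)^{-M},\qquad M\in\NN .
\]
Every element of $\cL$ satisfies these bounds with $N=0$. It follows that $\mathcal I_N$ is a two-sided ideal, and that it contains $T_f$ if $f$ vanishes to order $N$ at $x_0$. Also, $p^{-l}\mathcal I_{N-2l}\subset\mathcal I_N$. Suppose that $f$ or $h$ vanishes to order $N=2r+1$ at $x_0$. Then $T_fT_h\in\mathcal I_N$, and the induction in Lemma~\ref{l:toeplitz} shows that $C_l(f,h)$ vanishes to order $N-2l$ for $l\le r$. So $C_r(f,h)(x_0)$ depends only on the $2r$-jets of $f$ and $h$ at $x_0$, as required.

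Now let $\cK$ be arbitrary, and suppose that \eqref{e:star} holds modulo $o(p^{-1})$. By \eqref{e:lower} and \eqref{e:sigma2}, the operator $\cP b_j^+(1-\cP)b_j\cP$ is then a scalar multiple of $\cP$ at each point. Its eigenvalue on $\varphi_{\bk}$, $\bk\in\cK$, is $2a_j(k_j+1)$ if $\bk+\mathbf e_j\notin\cK$, and $0$ otherwise. The first case occurs when $k_j$ is maximal. Hence $k_j$ is constant on $\cK$ for every $j$, and $\cK$ has one element.
\end{proof}

\section{Localization of eigensections}\label{s:local}
In this section, we show that, on an eigensection with eigenvalue $\lambda$, the projection $\Pi^\mu$ acts as multiplication by the indicator function of $\{\mu>\lambda\}$. This gives a criterion for a band to be resolved.

Multiplying a metric by $e^{-\phi}$ multiplies $\square_x$ by $e^{\phi(x)}$ and does not change $|Z|_x$. So the class $\cL$ and its symbols depend only on the conformal class. They are also invariant under conjugation by positive functions.

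Given a cut $\mu$ of a metric $g$, put $g_0=\mu g$. Then $1$ is a cut of $g_0$. Fix $\delta>0$ such that no Landau level of $g_0$ takes a value in $[e^{-6\delta},e^{6\delta}]$. The operator $H^0=H^0_p$ associated with $g_0$ has no spectrum in this interval for large $p$. Each metric $g_\phi=e^{-\phi}g_0$ has the cut $e^\phi$, and $\phi=\log\mu$ gives back $(g,\mu)$.

We transfer all operators to the space $L^2$ of the metric $g_0$, by the unitary map $u\mapsto v=e^{-n\phi/2}u$. The normalized Bochner Laplacian of $g_\phi$ becomes
\begin{equation}\label{e:conformal}
H_\phi=e^{\phi/2}M_\phi e^{\phi/2},\qquad M_\phi=H^0+p^{-1}W_\phi,\qquad W_\phi=-\rho^{-1}\Delta_{g_0}\rho ,
\end{equation}
where $\rho=e^{-(n-1)\phi/2}$ and $\Delta_{g_0}\ge0$ is the scalar Laplacian. Indeed, the Dirichlet form of $g_\phi$ is $\int\rho^2|\nabla u|^2_{g_0}dv_{g_0}$. Integration by parts turns it into $\int(|\nabla w|_{g_0}^2+W_\phi|w|^2)\,dv_{g_0}$, where $w=\rho u=e^{\phi/2}v$. The equation $H_\phi v=\lambda v$ reads $M_\phi w=\lambda e^{-\phi}w$.

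The next lemma is a variant of the estimates in \cite{Kor24}. We need uniformity in $\phi$ and $\lambda$, so we include a proof.

\begin{lem}\label{l:barrier}
Let $\phi$ range over a set bounded in $C^2$. There is $c>0$ such that, for large $p$, every solution of $M_\phi w=\lambda e^{-\phi}w$ with $\|w\|=1$ satisfies
\[
\|w\|_{L^2(Y)}+\|\nabla w\|_{L^2(Y)}\le e^{-c\sqrt p},\qquad Y=\{|\phi-\log\lambda|\le3\delta\}.
\]
\end{lem}

\begin{proof}
We may assume that $Y\neq\emptyset$, so that $\lambda$ is bounded. Put $D=M_\phi-\lambda e^{-\phi}$ and $\|y\|_1=\|y\|+p^{-1/2}\|\nabla y\|$. Then $\|w\|_1\le C$.

Write $[e^{-5\delta},e^{5\delta}]=[z-r,z+r]$. For some $\eta>0$, we have $\|(H^0-z)y\|\ge(r+\eta)\|y\|$ for all smooth $y$. If $y$ is supported in $\{|\phi-\log\lambda|\le5\delta\}$, then $\|(\lambda e^{-\phi}-z)y\|\le r\|y\|$, so $\|Dy\|\ge\frac\eta2\|y\|$ for large $p$. Since $p^{-1}\|\nabla y\|^2=\langle H^0y,y\rangle$, we get $\|y\|_1\le C\|Dy\|$ for such $y$.

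Take $\theta\in C_c^\infty(-5\delta,5\delta)$ equal to $1$ on $[-3\delta,3\delta]$. Put $F=\exp(\varepsilon\sqrt p\,\theta(\phi-\log\lambda))$, with $0<\varepsilon<1$, and $y=Fw-w$. Then $Dy=[H^0,F]w$, and the Leibniz rule gives $\|[H^0,F]w\|\le C\varepsilon\|Fw\|_1$. Hence
\[
\|Fw\|_1\le\|w\|_1+C'\varepsilon\|Fw\|_1 .
\]
For small fixed $\varepsilon$, this bounds $\|Fw\|_1$. On $Y$, we have $F=e^{\varepsilon\sqrt p}$ and $dF=0$, which proves the lemma.
\end{proof}

From now on, $\chi_0:\RR\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$.

\begin{lem}\label{l:indicator}
For any metric and any cut $\mu$, we have
\[
\big\|\Pi^\mu v-1_{\{\mu>\lambda\}}v\big\|=\cO(p^{-\infty}),
\]
uniformly over all $\lambda$ and all unit sections $v$ with $H_pv=\lambda v$.
\end{lem}

\begin{proof}
Write $\mu=e^\phi$, $H=H_\phi$ and $\Pi=\Pi^\mu$. We first show that, for some $c>0$, large $p$ and smooth $y$,
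\begin{equation}\label{e:garding}
\begin{aligned}
\langle(\mu-H)y,y\rangle&\ge c\|y\|^2&&\text{if }\Pi y=y,\\
\langle(H-\mu)y,y\rangle&\ge c\|y\|^2&&\text{if }\Pi y=0 .
\end{aligned}
\end{equation}
Let $\|y\|=1$, $w=e^{\phi/2}y$ and $Q=1_{[0,1]}(H^0)$. By \eqref{e:conformal},
\[
\langle(H-\mu)y,y\rangle=\langle(H^0-1)w,w\rangle+\cO(p^{-1}).
\]
Both $Q-\Pi$ and $[\Pi,e^{\phi/2}]$ are $\cO(p^{-1/2})$. Put $\eta=1-e^{-6\delta}$. If $\Pi y=0$, then $\|Qw\|=\cO(p^{-1/2})$ and
\[
\langle(H^0-1)w,w\rangle\ge\eta\|(1-Q)w\|^2-\|Qw\|^2 .
\]
If $\Pi y=y$, then $\|(1-Q)w\|=\cO(p^{-1/2})$, and $\|H^0w\|=\cO(1)$ because $H^0e^{\phi/2}\Pi\in\cL$. In this case,
\[
\langle(H^0-1)w,w\rangle\le-\eta\|Qw\|^2+\|(H^0-1)w\|\,\|(1-Q)w\|.
\]
This proves \eqref{e:garding}.

Now put $v_+=\chi_0(\phi-\log\lambda)v$ and $v_-=v-v_+$. By Lemma~\ref{l:barrier}, modulo $\cO(p^{-\infty})$ we have $(H-\lambda)v_\pm=0$, $v_+=1_{\{\mu>\lambda\}}v$ and $v_-=1_{\{\mu\le\lambda\}}v$.

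Let $y=\Pi v_-$. Since $[H,\Pi]\in\cL_\infty$, we have $(H-\lambda)y=\cO(p^{-\infty})$. The distance between $\{\mu\le\lambda\}$ and $\{\mu\ge\lambda+c/2\}$ is bounded below independently of $\lambda$. So $y$ is $\cO(p^{-\infty})$ on the second set, by the off-diagonal decay of $\Pi$. Using \eqref{e:garding}, we get
\[
c\|y\|^2\le\langle(\mu-\lambda)y,y\rangle+\cO(p^{-\infty})\le\tfrac c2\|y\|^2+\cO(p^{-\infty}).
\]
Thus $\Pi v_-=\cO(p^{-\infty})$. If $\lambda\ge\max\mu$, then $v_+=0$. Otherwise, the same argument with the second inequality in \eqref{e:garding} gives $(1-\Pi)v_+=\cO(p^{-\infty})$. Hence $\Pi v=v_++\cO(p^{-\infty})$.
\end{proof}

\begin{defn}
A cut $\mu$ is \emph{non-resonant} if
\[
\min\big\{\|\Pi^\mu v\|,\ \|(1-\Pi^\mu)v\|\big\}=\cO(p^{-\infty})
\]
uniformly over all unit eigensections $v$ of $H_p$.
\end{defn}

By Lemma~\ref{l:indicator}, this does not depend on the choice of $\Pi^\mu$, and constant cuts are non-resonant. For a given metric, the condition depends on $\mu$ only through the finite set $\cJ=\{\bk:\Lambda_{\bk}<\mu\}$, because the symbol of $\Pi^\mu$ does.

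Let $\mu$ be non-resonant and let $p$ be large. The unit sphere of an eigenspace is connected, so the same one of the two norms is small on the whole sphere. We call the eigenspace \emph{lower} if $\|(1-\Pi^\mu)v\|$ is small, and \emph{upper} if $\|\Pi^\mu v\|$ is small. Let $P^\mu$ be the orthogonal projection onto the sum of the lower eigenspaces.

\begin{prop}\label{p:resolved}
If $\mu$ is non-resonant, then $P^\mu-\Pi^\mu\in\cL_\infty$. A band whose two cuts are non-resonant is resolved.
\end{prop}

\begin{proof}
By Lemma~\ref{l:indicator}, lower eigenvalues are less than $\max\mu$. Take $K>\max\mu$ as in \eqref{e:high}. The operator $P^\mu-\Pi^\mu$ is $\cO(p^{-\infty})$ on the range of $1_{(K,\infty)}(H)$. It is also uniformly $\cO(p^{-\infty})$ on each of the $\cO(p^n)$ vectors of an orthonormal eigenbasis of the complement. The first claim follows from \eqref{e:negl}.

Let $\alpha<\beta$ be non-resonant. By Lemma~\ref{l:indicator}, an eigenspace which is lower for $\alpha$ is lower for $\beta$. By Lemmas~\ref{l:barrier} and~\ref{l:indicator}, the mass of a unit eigensection in $\{\alpha<\lambda<\beta\}$ is $1-o(1)$ if its eigenspace is lower for $\beta$ and upper for $\alpha$, and is $o(1)$ otherwise. So $P_p=P^\beta-P^\alpha$ for large $p$. This sequence lies in $\cL^+$ and has symbol $\cP$.
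\end{proof}

\section{Absence of resonances for almost every metric}\label{s:ae}
In this section, we prove Theorem~\ref{t:ae}. An eigensection can have appreciable mass on both sides of the set $Y$ of Lemma~\ref{l:barrier} only if the two sides have nearly equal Dirichlet eigenvalues. Under a suitable conformal deformation, these eigenvalues move at different speeds.

We keep $g_0$ and $\delta$ from Section~\ref{s:local}. Fix $\phi_*\in C^\infty(X,\RR)$, and put
\[
\cU=\{\phi\in C^\infty(X,\RR):\|\phi-\phi_*\|_\infty<\delta/2\},\qquad\varepsilon_p=\exp(-p^{1/4}).
\]

\begin{prop}\label{p:Np}
There are open sets $\cN_p\subset\cU$ with the following properties.

\textup{(i)} Let $\phi$ range over a subset of $\cU$ bounded in $C^2$. There is $c>0$ such that, if $p$ is large and $\phi\notin\cN_p$, then each eigenvalue $\lambda$ of $H_\phi$ can be given a sign $\pm$ so that all its unit eigensections have norm at most $e^{-c\sqrt p}$ outside $\{\pm(\phi-\log\lambda)>3\delta\}$.

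\textup{(ii)} Let $\phi\in C^\infty(X,\RR)$ and $\psi\in\cU$, and let $J$ be a compact interval. For large $p$, the set $\{t\in J:\phi+t\psi\in\cN_p\}$ is covered by $\cO(p^{2n})$ intervals of length $\cO(\varepsilon_p)$.
\end{prop}

\begin{proof}
For $s\in\delta\ZZ$, put $X_s^\pm=\{\pm(\phi_*-s)>\delta\}$. Let $\lambda^\pm_{s,i}(\phi)$ be the Dirichlet eigenvalues of the problem $M_\phi w=\lambda e^{-\phi}w$ in $X_s^\pm$. They are the min-max values of the quotient
\[
\mathcal R_\phi(w)=\langle M_\phi w,w\rangle\big/\langle e^{-\phi}w,w\rangle
\]
on smooth sections with compact support in $X_s^\pm$, and they depend continuously on $\phi$. An empty set has no eigenvalues. Let $\cN_p$ be the set of $\phi\in\cU$ such that, for some $s,i,j$,
\[
\lambda^+_{s,i}(\phi),\ \lambda^-_{s,j}(\phi)\in(e^{s-\delta},e^{s+\delta}),\qquad\big|\log\lambda^+_{s,i}(\phi)-\log\lambda^-_{s,j}(\phi)\big|<2\varepsilon_p .
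\]
Only finitely many $s$ can occur, since both $X_s^+$ and $X_s^-$ must be nonempty.

(i) We may assume $|\log\lambda|\le\|\phi\|_\infty+3\delta$, since otherwise one of the two sets in the statement is $X$. Choose $s\in\delta\ZZ$ with $|\log\lambda-s|\le\delta/2$. Then $\phi-\log\lambda$ and $\phi_*-s$ differ by less than $\delta$.

Take $\chi^\pm\in C_c^\infty(X_s^\pm)$ equal to $1$ on $\{\pm(\phi_*-s)\ge2\delta\}$. Then $d\chi^\pm$ is supported in $Y$, and $\chi^\pm=1$ on $\{\pm(\phi-\log\lambda)>3\delta\}$. For any unit solution $w$ with eigenvalue $\lambda$, Lemma~\ref{l:barrier} gives
\[
\|(M_\phi-\lambda e^{-\phi})\chi^\pm w\|\le Ce^{-c\sqrt p}.
\]
As $\phi\notin\cN_p$, the number $\log\lambda$ is at distance at least $\varepsilon_p$ either from all $\log\lambda^-_{s,j}$ or from all $\log\lambda^+_{s,i}$. In the first case, the spectral theorem for the Dirichlet problem gives $\|\chi^-w\|\le C\varepsilon_p^{-1}e^{-c\sqrt p}$. Together with Lemma~\ref{l:barrier}, this proves (i) with the sign $+$ and a smaller $c$. The second case gives the sign $-$.

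(ii) For $t\in J$ and large $p$, we have $M_{\phi+t\psi}\ge c>0$, and its derivative in $t$ is $\cO(p^{-1})$. Hence
\[
\frac d{dt}\log\mathcal R_{\phi+t\psi}(w)=\frac{\langle\psi e^{-\phi-t\psi}w,w\rangle}{\langle e^{-\phi-t\psi}w,w\rangle}+\cO(p^{-1}),
\]
uniformly in $w$. We have $\psi>s+\delta/2$ on $X_s^+$ and $\psi<s-\delta/2$ on $X_s^-$. By the min-max principle, each function
\[
t\mapsto\log\lambda^+_{s,i}(\phi+t\psi)-\log\lambda^-_{s,j}(\phi+t\psi)
\]
increases on $J$ with slope at least $\delta/2$. So each triple $(s,i,j)$ contributes a subset of an interval of length $8\varepsilon_p/\delta$. Finally, $\mathcal R_{\phi+t\psi}(w)\ge c\langle H^0w,w\rangle/\|w\|^2$. By Theorem~\ref{t:known}(iv), only $\cO(p^n)$ values of $i$ and of $j$ can contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
Let $\cN=\bigcap_N\bigcup_{p\ge N}\cN_p$. If $\phi\in\cU\setminus\cN$, the cut $e^\phi$ of $g_\phi$ is non-resonant, by Proposition~\ref{p:Np}(i) and Lemma~\ref{l:indicator}. Since $\sum_pp^{2n}\varepsilon_p^{\,d}<\infty$ for every $d>0$, Proposition~\ref{p:Np}(ii) gives
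\begin{equation}\label{e:dim}
\dim_H\{t\in\RR:\phi+t\psi\in\cN\}=0,\qquad\phi\in C^\infty(X,\RR),\ \psi\in\cU .
\end{equation}

(a) Consider a random series $\phi_0+\sum\xi_j\psi_j$ as in the Introduction. Some nontrivial combination $\sum_{j\le N}c_j\psi_j$ lies in $\cU$. Fix the $\xi_j$ with $j>N$. By \eqref{e:dim}, the Borel set of $(\xi_1,\dots,\xi_N)$ for which the series lies in $\cN$ meets every line parallel to $(c_1,\dots,c_N)$ in a null set. By Fubini's theorem, $\cN$ has probability zero.

Countably many sets $\cU$ cover $C^\infty(X,\RR)$. Also, only countably many sets $\cJ$ occur for the cuts of metrics in the class, and it suffices to use one metric $g_0$ for each of them. So, for almost every metric, all cuts are non-resonant, and Proposition~\ref{p:resolved} applies.

(b) Take $g_0=\alpha g$. Then $e^{-t\psi}g$ is a constant multiple of $g_{t\psi}$, and constant factors do not affect non-resonance. For $t_*\ne0$, apply \eqref{e:dim} with $\phi_*=t_*\psi$ to the line through $0$ with direction $\phi_*$. It shows that the resonant values of $t$ near $t_*$ form a set of dimension zero. Countably many such neighborhoods cover $\RR\setminus\{0\}$, and at $t=0$ the cut is constant. The same argument applies to $\beta$, and Proposition~\ref{p:resolved} completes the proof.
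\end{proof}

\section{Resonances for a residual set of metrics}\label{s:residual}
In this section, we prove Theorem~\ref{t:residual}(a). From now on, $E$ has rank one. We keep $g_0$ and $\delta$, and write $\lambda_1(\phi)\le\lambda_2(\phi)\le\cdots$ for the eigenvalues of $H_\phi$. We begin with the non-crossing rule.

\begin{lem}\label{l:crossing}
Fix $p$ and $i$. Let $\cV\subset C^\infty(X,\RR)$ be a convex open set on which $\lambda_i>0$, and let $\phi_0,\phi_1\in\cV$. There are paths in $\cV$, with endpoints arbitrarily close to $\phi_0$ and $\phi_1$, along which $\lambda_i$ is simple.
\end{lem}

\begin{proof}
Let $\phi\in\cV$, and let $u_1,u_2$ be orthonormal eigensections for the metric $g_\phi$ with eigenvalue $\lambda=\lambda_i(\phi)$. Differentiate \eqref{e:conformal}, using $g_\phi$ as the reference metric. On these two sections, the derivative of $H_\phi$ in the direction $\psi$ has the matrix
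\begin{equation}\label{e:variation}
\int_X\Big(\lambda\psi+\frac{n-1}{2p}\Delta_{g_\phi}\psi\Big)\langle u_l(x),u_m(x)\rangle\,dv_{g_\phi},\qquad l,m\in\{1,2\}.
\end{equation}

We claim that the traceless part of \eqref{e:variation}, as a real linear function of $\psi$, has rank at least two. The operator $\lambda+\frac{n-1}{2p}\Delta_{g_\phi}$ is bijective on $C^\infty(X,\RR)$. So, if the claim failed, the traceless parts of the matrices $(\langle u_l(x),u_m(x)\rangle)$, $x\in X$, would lie on one real line. After a constant unitary change of $u_1,u_2$, we would have $\langle u_1(x),u_2(x)\rangle\equiv0$. The fibers are one-dimensional, so $u_2$ would vanish on the nonempty open set $\{u_1\ne0\}$. This contradicts unique continuation \cite{Aro}.

By elliptic regularity, the triples $(\phi,u_1,u_2)$ with $\phi$ in a compact set form a compact set. The rank condition is open. Hence there are a finite-dimensional affine space $\mathcal A$ containing the segment $[\phi_0,\phi_1]$, and a convex open neighborhood $\cV'\subset\mathcal A\cap\cV$ of this segment, such that the claim holds on $\cV'$ with $\psi$ restricted to the directions of $\mathcal A$.

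Suppose that $\lambda_i$ has multiplicity $d\ge2$ at $\phi\in\cV'$. Near $\phi$, the spectral subspace of these $d$ eigenvalues has a smooth orthonormal frame. In this frame, the operator is a smooth Hermitian $d\times d$ matrix, which is scalar at $\phi$. The differential at $\phi$ of its upper left $2\times2$ block is \eqref{e:variation}. At nearby points where $\lambda_i$ still has multiplicity $d$, the matrix is scalar. By the claim, these points lie in a submanifold of codimension two.

Thus the subset of $\cV'$ where $\lambda_i$ is multiple is covered by countably many submanifolds of codimension two. Its complement is dense. Given two points of the complement, the segments joining them to almost any third point of $\cV'$ stay in the complement.
\end{proof}

For a cut $\mu$, let $\tau_\mu^-(x)$ be the largest Landau level below $\mu(x)$, or $0$ if there is none. Let $\tau_\mu^+(x)$ be the smallest level above $\mu(x)$. The cut is overlapping exactly when $\min\tau^+_\mu<\max\tau_\mu^-$.

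\begin{prop}\label{p:mixed}
For a residual set of $\phi$, the cut $\mu=e^\phi$ of $g_\phi$ has the following property. Whenever $\min\tau_\mu^+<\nu<\max\tau_\mu^-$, there are, along a subsequence of $p$, simple eigenvalues of $H_\phi$ tending to $\nu$ whose unit eigensections $v_p$ satisfy $\|\Pi^\mu v_p\|^2\to\frac12$.
\end{prop}

\begin{proof}
For a unit eigensection $v$ with eigenvalue $\lambda>0$, put
\[
\vartheta(v)=\langle\chi_0(\phi-\log\lambda)v,v\rangle .
\]
For fixed $\phi$, Lemmas~\ref{l:barrier} and~\ref{l:indicator} give $\vartheta(v)=\|\Pi^\mu v\|^2+\cO(p^{-\infty})$.

Let $I\subset(0,\infty)$ be an open interval with rational endpoints. Let $\Omega_I$ be the open set of $\phi$ for which $\bar I\subset(\min\tau_\mu^+,\max\tau_\mu^-)$. Let $\Omega_{I,N}$ consist of those $\phi\in\Omega_I$ for which, for some $p\ge N$, there is a simple eigenvalue in $I$ with $|\vartheta-\frac12|<1/N$. This set is open. It suffices to show that it is dense in $\Omega_I$. Indeed, the intersection of the open dense sets $\Omega_{I,N}\cup(C^\infty(X,\RR)\setminus\overline{\Omega_I})$ then has the required property.

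By \eqref{e:dim}, the $\phi$ for which the cut is non-resonant are dense. Let $\phi_0\in\Omega_I$ be one of them. Choose $s$ and $0<\kappa<\delta/2$ with $[e^{s-\kappa},e^{s+\kappa}]\subset I$. Let $\cV\subset\Omega_I$ be an arbitrarily small convex open neighborhood of $\phi_0$, bounded in $C^2$, on which $\|\phi-\phi_0\|_\infty<\kappa/4$. By \eqref{e:conformal} and the min-max principle, for large $p$ and all $i$,
\begin{equation}\label{e:stay}
|\log\lambda_i(\phi)-\log\lambda_i(\phi_0)|<\kappa/2,\qquad\phi\in\cV .
\end{equation}
Put $\phi_t=(1+t)\phi_0$. Choose $t_1>0$ with $\phi_{t_1}\in\cV$, and then $0<\eta<\min\{\kappa/2,\delta t_1\}$.

At $\phi_0$, every $\nu\in I$ is a limit both of lower and of upper eigenvalues. To see this, note that $X$ is connected, so $\nu=\tau_\mu^-(x)=\Lambda_{\bk}(x)$ for some $x$ and $\bk$. Take $A\in\cL$ whose symbol at $x$ is the projection onto $\varphi_{\bk}$. The symbols of $(H-\nu)A$ and $(1-P^\mu)A$ vanish at $x$. By \eqref{e:peak}, the normalization $y_p$ of $A_p(\cdot,x)$ satisfies $(H-\nu)y_p\to0$ and $(1-P^\mu)y_p\to0$. Since $P^\mu$ commutes with $H$, there are lower eigenvalues tending to $\nu$. The argument for upper eigenvalues uses $\tau^+_\mu$ in the same way.

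Consequently, for large $p$, there are indices $j<j'$ such that $\lambda_j(\phi_0)$ is lower, $\lambda_{j'}(\phi_0)$ is upper, and
\[
s-\eta<\log\lambda_j(\phi_0)<s<\log\lambda_{j'}(\phi_0)<s+\eta .
\]
By \eqref{e:stay}, both eigenvalues stay in $(e^{s-\kappa},e^{s+\kappa})$ on $\cV$. By analytic perturbation theory \cite{Kato}, $\lambda_i(\phi_t)$ is continuous and piecewise analytic in $t$. At its points of analyticity, \eqref{e:conformal} gives
\begin{equation}\label{e:speed}
\frac d{dt}\log\lambda_i(\phi_t)=\langle\phi_0v,v\rangle+\cO(p^{-1})
\end{equation}
for some corresponding unit eigensection $v$.

Apply Proposition~\ref{p:Np} with $\phi_*=\phi_0$. The set of $t\in[0,t_1]$ with $\phi_t\in\cN_p$ has measure $o(1)$, and \eqref{e:speed} is uniformly bounded there. For the other $t$, each eigenvalue has a sign. For $i\in\{j,j'\}$, the sign $\pm$ means that $v$ is concentrated where $\pm(\phi_0-s)>2\delta$. So \eqref{e:speed} is at least $s+\delta$ for the sign $+$, and at most $s-\delta$ for the sign $-$. If $\lambda_j$ always had the sign $+$ and $\lambda_{j'}$ always had the sign $-$, we would get, for large $p$,
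\[
0\ge\log\lambda_j(\phi_{t_1})-\log\lambda_{j'}(\phi_{t_1})\ge-2\eta+2\delta t_1-o(1)>0 ,
\]
which is absurd.

So we can fix $p\ge N$, $i\in\{j,j'\}$ and $t\in[0,t_1]$ with the following property: on the unit sphere of the eigenspace of $\lambda_i$, we have $\vartheta>\frac34$ at one of the points $\phi_0,\phi_t$, and $\vartheta<\frac14$ at the other. By compactness of eigensections, these inequalities persist near the two points. Along a path given by Lemma~\ref{l:crossing}, the function $\vartheta$ is continuous, so it takes the value $\frac12$. Hence $\cV$ meets $\Omega_{I,N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:residual}\textup{(a)}]
Intersect the residual sets of Proposition~\ref{p:mixed} over the countably many possible sets $\cJ$. For the metrics obtained, its conclusion holds for every cut.

Suppose that $\beta$ is overlapping. Since $\tau_\alpha^-<\tau_\beta^-$ everywhere, we can choose $\nu$ with
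\begin{equation}\label{e:nu}
\max\{\max\tau^-_\alpha,\ \min\tau_\beta^+\}<\nu<\max\tau_\beta^- .
\end{equation}
Let $v_p$ be given by Proposition~\ref{p:mixed} for $\beta$ and $\nu$. We may lower $\alpha$, without changing $\Pi^\alpha$, so that $\max\alpha<\nu$. Then $\Pi^\alpha v_p\to0$ by Lemma~\ref{l:indicator}.

If instead $\alpha$ is overlapping, choose $\nu$ slightly larger than $\min\tau^+_\alpha$, and take $v_p$ for $\alpha$ and $\nu$. Since $\tau_\alpha^+<\tau_\beta^+$, we may raise $\beta$ so that $\min\beta>\nu$. Then $(1-\Pi^\beta)v_p\to0$.

We have $A=\Pi^\beta-\Pi^\alpha+\cO(p^{-1/2})$. In both cases, therefore,
\begin{equation}\label{e:half}
\|A_pv_p\|^2\to\tfrac12,\qquad\|(1-A_p)v_p\|^2\to\tfrac12 .
\end{equation}
The eigenvalue of $v_p$ is simple, so $P'_pv_p$ is either $0$ or $v_p$. Hence $\|(P_p'-A_p)v_p\|\to1/\sqrt2$.
\end{proof}

\section{The case of surfaces}\label{s:surfaces}
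In this section, we prove Theorem~\ref{t:residual}(b). Let $n=1$, and let $\Pi^{(j)}$ be the projection of Proposition~\ref{p:Pi} for the level $\Lambda_j=(2j+1)a$. The main point is that a subspace of a Landau band which is almost invariant under $H$ and under functions cannot be small.

\begin{lem}\label{l:ladder}
Fix $j$, and write $\Pi=\Pi^{(j)}$, $\Lambda=\Lambda_j$, $T_f=\Pi f\Pi$ and $G=\Pi H\Pi$. Let $R\le\Pi$ be a sequence of orthogonal projections of rank $o(p)$. Suppose that $\|[G,R]\|=\cO(p^{-\infty})$ and $\|[R,T_f]\|\to0$ for all $f\in C^\infty(X)$. If $v_p$ are unit eigensections of $H_p$ whose eigenvalues tend, along a subsequence, to a regular value $\nu$ of $\Lambda$, then $Rv_p\to0$ along this subsequence.
\end{lem}

\begin{proof}
Choose $\eta>0$ such that $J=[\nu-2\eta,\nu+2\eta]$ consists of regular values. Let $G_R$ be the operator $RGR$ on $\Ran R$. If $Hv_p=\lambda_pv_p$, then $(G_R-\lambda_p)Rv_p=\cO(p^{-\infty})$. So it suffices to show that $G_R$ has no eigenvalue in $[\nu-\eta,\nu+\eta]$ for large $p$.

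By Lemma~\ref{l:toeplitz}, $G=T_\Lambda+p^{-1}T_h+\cO(p^{-2})$ for some function $h$. By Section~\ref{s:toeplitz},
\begin{equation}\label{e:Gf}
[G,T_f]=ip^{-1}T_{\{\Lambda,f\}}+\cO(p^{-2}).
\end{equation}
Let $y$ be a unit eigenvector of $G_R$ with eigenvalue $\lambda\in J$. Then $(G-\lambda)y=\cO(p^{-\infty})$. Since $[\Lambda,\Pi]=\cO(p^{-1/2})$, it follows that
\begin{equation}\label{e:level}
\|(\Lambda-\lambda)y\|=\cO(p^{-1/2}).
\end{equation}
If $\Lambda^{-1}(J)$ is empty, this is impossible for large $p$, and we are done.

Otherwise $\Lambda^{-1}(J)$ is a finite disjoint union of annuli, on which the Hamiltonian flow of $\Lambda$ is periodic. On the $l$th annulus, there is an angle variable $\theta_l$ with $\{\Lambda,\theta_l\}=-\omega_l(\Lambda)$, where $\omega_l$ is smooth and positive on $J$. Choose $f_l\in C^\infty(X)$ equal to $e^{i\theta_l}$ on this annulus and to $0$ on the others. Uniformly in $\lambda\in J$, we have on $X$
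\[
\Big|1-\sum_l|f_l|^2\Big|\le C|\Lambda-\lambda|,\qquad\big|i\{\Lambda,f_l\}-\omega_l(\lambda)f_l\big|\le C|\Lambda-\lambda| .
\]
Since $RT_{f_l}y=f_ly+o(1)$, the first bound and \eqref{e:level} show that $\|RT_{f_l}y\|\ge c>0$ for some $l$. The second bound, with \eqref{e:Gf} and \eqref{e:level}, gives
\[
\big(G_R-\lambda-p^{-1}\omega_l(\lambda)\big)RT_{f_l}y=\cO(p^{-3/2}).
\]
So, for large $p$, each eigenvalue $\lambda\in J$ of $G_R$ is followed by another one in $[\lambda+c'/p,\lambda+C'/p]$, with fixed $c',C'>0$. Starting from an eigenvalue in $[\nu-\eta,\nu+\eta]$, we would find at least $\eta p/C'$ distinct eigenvalues. This contradicts the assumption on the rank of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:residual}\textup{(b)}]
Take a metric in the residual set used for part (a). Suppose that \eqref{e:weyl} holds and that $\|P'fP'hP'-P'fhP'\|\to0$ for all $f,h$. Taking $f=\bar h$, we get $\|(1-P')hP'\|\to0$. Hence $\|[P',h]\|\to0$ for all $h\in C^\infty(X)$.

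Fix $j$ and write $\Pi=\Pi^{(j)}$. Let $H^0$ be the operator associated with the metric $ag$, whose Landau levels are the positive odd integers. Since $n=1$, formula \eqref{e:conformal} gives
\[
S:=(H^0)^{-1}=a^{1/2}H^{-1}a^{1/2}.
\]
So $\|[P',S]\|\to0$. Let $\zeta$ be a continuous function equal to $1$ near $1/(2j+1)$ and supported in a small neighborhood of this point. By Theorem~\ref{t:known}(iii), $\Pi=\zeta(S)+o(1)$. Approximating $\zeta$ by polynomials, we obtain $\|[P',\Pi]\|\to0$.

Next we compute $\Tr(\Pi P')$. By \eqref{e:high}, there is $\chi\in C_c(0,\infty)$, equal to $1$ on the range of $\Lambda_k$, such that $\Pi=\Pi\chi(H)+o(1)$. Both $\Pi$ and $\chi(H)$ have rank $\cO(p)$. For smooth $f$, we have $[H^{-1},f]=H^{-1}[f,H]H^{-1}=\cO(p^{-1/2})$. Hence $S^l=a^lH^{-l}+o(1)$, and \eqref{e:weyl} gives
\[
\frac1p\Tr\big(S^l\chi(H)P'\big)\to\frac{(2k+1)^{-l}}{2\pi}\int_X\mathbf B,\qquad l\ge0 .
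\]
Approximating $\zeta$ by polynomials again, and using \eqref{e:peak}, we find
\begin{equation}\label{e:rank}
\Tr(\Pi P')=\delta_{jk}\Tr\Pi+o(p).
\end{equation}

The spectrum of $\Pi P'\Pi$ approaches $\{0,1\}$. Put $R_j=1_{(1/2,\infty)}(\Pi P'\Pi)$. Then $R_j\le\Pi$ and $R_j=P'\Pi+o(1)$, so $\|[R_j,\Pi f\Pi]\|\to0$ for all $f$. Since $[H,P']=0$ and $[H,\Pi]\in\cL_\infty$, the operator $\Pi P'\Pi$ commutes with $\Pi H\Pi$ modulo $\cO(p^{-\infty})$. By the Riesz integral formula, so does $R_j$. In view of \eqref{e:rank}, Lemma~\ref{l:ladder} applies to $R_j$ for $j\ne k$, and to $\Pi^{(k)}-R_k$.

Consider the band of the $k$th level. Its upper cut $\beta=(2k+2)a$ is overlapping. By Sard's theorem, we can choose $\nu$ in \eqref{e:nu} to be a regular value of every $\Lambda_j$. Let $v_p$ be the corresponding eigensections, so that $\|\Pi^{(k)}v_p\|^2\to\frac12$ by \eqref{e:half}. Lemma~\ref{l:ladder} gives
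\[
P'\Pi^{(j)}v_p=\delta_{jk}\Pi^{(k)}v_p+o(1)\qquad\text{for each }j.
\]
Choose $m\ge k$ with $(2m+2)\min a>\nu$. Lemma~\ref{l:indicator}, applied to the cut $(2m+2)a$, shows that $v_p=\sum_{j\le m}\Pi^{(j)}v_p+o(1)$. Therefore $P'v_p=\Pi^{(k)}v_p+o(1)$, and $\|P'v_p\|^2\to\frac12$. This is impossible, because $P'v_p$ is either $0$ or $v_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, Modes and quasimodes, Funct. Anal. Appl. 6 (1972), 94--101.

\bibitem{Aro} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BMS} M. Bordemann, E. Meinrenken, M. Schlichenmaier, Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits, Comm. Math. Phys. 165 (1994), 281--296.

\bibitem{Ch1} L. Charles, Landau levels on a compact manifold, Ann. H. Lebesgue 7 (2024); arXiv:2012.14190 (numbering as in the arXiv version).

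\bibitem{Ch2} L. Charles, On the spectrum of nondegenerate magnetic Laplacians, Anal. PDE 17 (2024); arXiv:2109.05508 (numbering as in the arXiv version).

\bibitem{Dem} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem{Gom} S. Gomes, Percival's conjecture for the Bunimovich mushroom billiard, arXiv:1504.07332.

\bibitem{GH} S. Gomes, A. Hassell, Semiclassical scarring on tori in KAM Hamiltonian systems, arXiv:1811.11346.

\bibitem{GU} V. Guillemin, A. Uribe, The Laplace operator on the $n$th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$, Asymptotic Anal. 1 (1988), 105--113.

\bibitem{Has} A. Hassell, Ergodic billiards that are not quantum unique ergodic, Ann. of Math. 171 (2010), 605--618.

\bibitem{ILMM} L. Ioos, W. Lu, X. Ma, G. Marinescu, Berezin-Toeplitz quantization for eigenstates of the Bochner Laplacian on symplectic manifolds, J. Geom. Anal. 30 (2020); arXiv:1703.06420.

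\bibitem{Kato} T. Kato, Perturbation theory for linear operators, 2nd ed., Springer, 1976.

\bibitem{Kor18} Yu. A. Kordyukov, On asymptotic expansions of generalized Bergman kernels on symplectic manifolds, St. Petersburg Math. J. 30 (2019), 267--283.

\bibitem{Kor20} Yu. A. Kordyukov, Semiclassical spectral analysis of the Bochner-Schr\"odinger operator on symplectic manifolds of bounded geometry, arXiv:2012.14196.

\bibitem{Kor} Yu. A. Kordyukov, Berezin-Toeplitz quantization associated with higher Landau levels of the Bochner Laplacian, arXiv:2012.14198.

\bibitem{Kor24} Yu. A. Kordyukov, Exponential localization for eigensections of the Bochner-Schr\"odinger operator, arXiv:2404.19684.

\bibitem{MM} X. Ma, G. Marinescu, Toeplitz operators on symplectic manifolds, J. Geom. Anal. 18 (2008), 565--611.

\bibitem{Nen} G. Nenciu, Linear adiabatic theory. Exponential estimates, Comm. Math. Phys. 152 (1993), 479--496.

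\bibitem{NW} J. von Neumann, E. Wigner, \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen, Phys. Z. 30 (1929), 467--470.

\bibitem{Sj} J. Sj\"ostrand, Projecteurs adiabatiques du point de vue pseudodiff\'erentiel, C. R. Acad. Sci. Paris S\'er. I 317 (1993), 217--220.

\bibitem{Tey} M. Teytel, How rare are multiple eigenvalues?, Comm. Pure Appl. Math. 52 (1999), 917--934.

\end{thebibliography}

\end{document}
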